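\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{{\mathbf 1}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BP}{\mathbb{P}}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{A recolouring proof\\ of the spatial Markov property\\
  of Poisson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  Let $\eta$ be a Poisson process with intensity measure $\lambda$ on
  a Borel space, and let $Z$ be a set depending on $\eta$ which does
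  not change when finitely many points outside $Z$ are deleted or
  inserted. Last and Molchanov have shown that, given the restrictions
  of $\eta$ and $\lambda$ to $Z$, the points outside $Z$ again form a
  Poisson process. We give a short elementary proof of this theorem in
  its full generality. In a bounded window we exchange the points
  outside $Z$ with those of an independent copy of $\eta$. This
  exchange is an involution of a finite set of equally likely
  colourings, and so it preserves the distribution of $\eta$.
\end{abstract}

\section{Introduction}

Let $P$ be the convex hull of a Poisson process on $\R^d$ with a
finite diffuse intensity measure $\lambda$. Given the vertices of $P$,
the other points form a Poisson process whose intensity measure is the
restriction of $\lambda$ to $P$. Taking expectations shows that the
mean number of vertices equals the mean of $\lambda(\R^d\setminus P)$,
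the Poisson form of an identity of Efron \cite{Efron65}. This is an
instance of the spatial Markov property: after a Poisson process has
been observed on a suitable random set $Z$, it is still Poisson on the
complement of $Z$.

For compact stopping sets this property is classical; see
\cite{Rozanov82,Zuyev99,Zuyev06}, and \cite{Privault21} for an
approach through moment identities. On a general Borel space it was
proved in \cite[Theorems~A.3 and~A.6]{LPY23} for stopping sets
containing finitely many Poisson points and for increasing limits of
such sets; see also \cite[Theorem~3.2]{LM25}. Last and Molchanov
\cite[Theorem~2.2]{LM26} removed the finiteness assumption and
replaced the stopping set property by a weaker condition, which they
call finite insertion tolerance. Their theorem is the source of the
Efron type identities in \cite{LM26}. The case of arbitrary stopping
sets was obtained independently by Khezeli
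\cite[Theorem~1.4]{Khezeli26}.

The proofs in \cite{LM26} and \cite{Khezeli26} have the same two
stages. First, the conditional factorial moments of all orders of the
process outside $Z$ are computed with the multivariate Mecke equation.
Second, the distribution is recovered from these moments. In
\cite{LM26} this is done by summing an alternating series and applying
the uniqueness theorem for Laplace functionals, and in
\cite{Khezeli26} by a uniqueness theorem for factorial moment
measures.

In this paper we prove the theorem of Last and Molchanov by a symmetry
argument which needs neither stage. For the convex hull it runs as
follows. Take a Poisson process with intensity measure $2\lambda$ and
colour its points red or blue by tossing a fair coin, so that the two
colours form independent Poisson processes with intensity measure
$\lambda$. Reverse the colour of every point in the red convex hull,
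except for the vertices. The red hull stays the same, so that a second
reversal undoes the first. As all colourings are equally likely, the
reversal preserves the distribution. Thus, given the red vertices, the
other red points are distributed like the blue points in the hull, and
these are Poisson by independence. In general it suffices to carry out
the same reversal in a bounded window.

The ingredients of this argument are familiar from other settings.
Fixing the sum of two configurations and redistributing it by a
symmetric difference is the idea of the switching lemma for random
currents \cite{GHS70,Aizenman82}. Gladkov and Zimin \cite{GZ24}
exchange two independent percolation configurations on a set of edges
built by a decision tree, without changing their joint distribution;
see also \cite{Gladkov24}. Our exchange is a Poisson analogue of
theirs, for sets which need not come from any exploration. The
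reformulation of the Markov property with an independent copy appears
in \cite[Appendix~A]{LPY23}. Our contribution is the observation that
finite insertion tolerance makes the exchange an involution, and that
this alone proves the theorem.

Section~\ref{sec:setting} contains the definitions and the elementary
facts about Poisson processes that we use. The theorem is stated and
proved in Section~\ref{sec:markov}. Appendix~A is needed only for its
application to stopping sets and their limits.

\section{Stopping sets, insertion tolerance and colourings}
\label{sec:setting}

We work in the setting of \cite{LM26}. Let $(\BX,\cX)$ be a Borel
space and fix measurable sets $B_n\uparrow\BX$. Let $\cX_0$ consist of
the \emph{bounded} sets, meaning the measurable sets contained in some
$B_n$. Write $\bM$ for the space of measures that are finite on
$\cX_0$, with the $\sigma$-algebra generated by the evaluations
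$\nu\mapsto\nu(C)$, $C\in\cX$, and $(\bN,\cN)$ for the subspace of
measures taking integer values on $\cX_0$. For $\nu\in\bM$, let
$\nu_C$ be the restriction of $\nu$ to $C\in\cX$ and let $\Pi_\nu$ be
the law of a Poisson process with intensity measure $\nu$. Throughout,
$\eta$ is a Poisson process with intensity measure $\lambda\in\bM$,
which may be infinite and may have atoms.

Let $Z\colon\bN\to\cX$ be \emph{graph measurable}, that is, let
$\I\{x\in Z(\mu)\}$ be jointly measurable in $(x,\mu)$. Then
$\nu_{Z(\mu)}$ and $\nu_{Z(\mu)^c}$ are measurable in
$(\mu,\nu)\in\bN\times\bM$, by the monotone class theorem. In
subscripts we abbreviate $Z(\eta)$ to $Z$, whichever measure is being
restricted.

Following \cite{LM26}, we call a graph measurable $Z$ \emph{finitely
  insertion tolerant} if, for every $\mu\in\bN$ and every finite
$\psi\in\bN$,
\begin{equation}
  \label{e:tolerant}
  Z(\mu+\psi)=Z(\mu)\quad\text{whenever}\quad
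  \psi(Z(\mu+\psi))=0\ \text{ or }\ \psi(Z(\mu))=0.
\end{equation}
In words, the set is unaffected by the deletion and by the insertion
of finitely many points lying outside it. A graph measurable $Z$ is a
\emph{stopping set} in the sense of \cite{LPY23} if $Z(\mu')=Z(\mu)$
whenever $\mu,\mu'\in\bN$ agree on $Z(\mu)$.

We use two basic facts; see \cite[Theorem~5.2 and
Proposition~3.5]{LP17}.
\begin{enumerate}
\item[(P1)] For $C\in\cX$, the restrictions $\eta_C$ and $\eta_{C^c}$
  are independent, with laws $\Pi_{\lambda_C}$ and
  $\Pi_{\lambda_{C^c}}$.
\item[(P2)] Let $B\in\cX_0$ with $a:=\lambda(B)>0$. An i.i.d.\ sample
  from $\lambda_B/a$, whose size is an independent Poisson variable
  with mean $a$, is a point process with law $\Pi_{\lambda_B}$.
\end{enumerate}

The second fact gives the usual construction of two independent
Poisson processes by colouring. Let $N$ be Poisson with mean $2a$ and
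let $X_1,X_2,\ldots$ be random points of $B$ with law $\lambda_B/a$,
all independent. Given these variables, choose the set $I$ of red
indices uniformly among all subsets of $[N]:=\{1,\ldots,N\}$. Then
\begin{equation}
  \label{e:colouring}
  \sum_{i\in I}\delta_{X_i}\quad\text{and}\quad
  \sum_{i\in[N]\setminus I}\delta_{X_i}
  \quad\text{are independent with law $\Pi_{\lambda_B}$.}
\end{equation}
Indeed, there are $k$ red and $l$ blue indices with probability
\begin{displaymath}
  e^{-2a}\frac{(2a)^{k+l}}{(k+l)!}\binom{k+l}{k}2^{-(k+l)}
  =e^{-a}\frac{a^k}{k!}\cdot e^{-a}\frac{a^l}{l!},
\end{displaymath}
and, given $(N,I)$, the red and the blue points are independent
samples from $\lambda_B/a$.

\section{The spatial Markov property}
\label{sec:markov}

The following result is \cite[Theorem~2.2]{LM26}. In the terminology
of that paper, it asserts that $Z$ is a \emph{Markov set}.

\begin{theorem}
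  \label{t:markov}
  Every finitely insertion tolerant $Z\colon\bN\to\cX$ satisfies
  \begin{equation}
    \label{e:markov}
    \BP(\eta_{Z^c}\in\cdot\mid\eta_Z,\lambda_Z)
    =\Pi_{\lambda_{Z^c}}(\cdot),\quad\BP\text{-a.s.}
  \end{equation}
\end{theorem}
\begin{proof}
  Let $\eta'$ be an independent copy of $\eta$. By (P1), the
  conditional law of $\eta'_{Z^c}$ given $\eta$ is
  $\Pi_{\lambda_{Z^c}}$. This is a measurable function of $\lambda_Z$,
  since $\lambda_{Z^c}=\lambda-\lambda_Z$ on $\cX_0$. Hence
  \eqref{e:markov} follows if
  \begin{equation}
    \label{e:copy}
    (\eta_Z,\lambda_Z,\eta_{B\setminus Z})
    \overset{d}{=}(\eta_Z,\lambda_Z,\eta'_{B\setminus Z})
  \end{equation}
  holds for $B=\BX$. The $\sigma$-algebras generated by the maps
  $\mu\mapsto\mu_{B_n}$ increase and together generate $\cN$, so it is
  enough to prove \eqref{e:copy} for $B\in\cX_0$. The case
  $\lambda(B)=0$ is trivial. Otherwise, by (P1), we may take $\eta_B$
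  and $\eta'_B$ to be the red and the blue process in
  \eqref{e:colouring}, constructed independently of $\eta_{B^c}$.

  Condition on $\cG:=\sigma(\eta_{B^c},N,X_1,X_2,\ldots)$, so that
  only the uniform subset $I$ of $[N]$ remains random. For
  $J\subset[N]$ put
  \begin{displaymath}
    \eta^J:=\eta_{B^c}+\sum_{i\in J}\delta_{X_i},\qquad
    D(J):=\{i\in[N]:X_i\notin Z(\eta^J)\},
  \end{displaymath}
  and let $T(J):=J\mathbin{\triangle}D(J)$ be the symmetric
  difference. Thus $\eta=\eta^I$, and $T$ reverses the colours of the
  points outside $Z(\eta^J)$. To pass from $\eta^J$ to $\eta^{T(J)}$
  we delete the points indexed by $D(J)\cap J$ and then insert those
  indexed by $D(J)\setminus J$. These finitely many points lie outside
  $Z(\eta^J)$, so two applications of \eqref{e:tolerant} give
  \begin{equation}
    \label{e:same}
    Z(\eta^J)=Z(\eta^{J\setminus D(J)})=Z(\eta^{T(J)}).
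  \end{equation}
  Hence $D(T(J))=D(J)$, and so $T(T(J))=J$. In particular, $T$
  permutes the subsets of $[N]$. Therefore $T(I)$ is again uniform
  given $\cG$, and $\eta^*:=\eta^{T(I)}$ has the same law as $\eta$.

  By \eqref{e:same} we have $Z(\eta^*)=Z(\eta)$. The colours were kept
  on this set and reversed on the rest of $B$, that is,
  $\eta^*_Z=\eta_Z$ and $\eta^*_{B\setminus Z}=\eta'_{B\setminus Z}$.
  So the map
  $\mu\mapsto(\mu_{Z(\mu)},\lambda_{Z(\mu)},\mu_{B\setminus Z(\mu)})$
  sends $\eta$ to the left-hand side of \eqref{e:copy} and $\eta^*$ to
  the right-hand side. This proves \eqref{e:copy}.
\end{proof}

\begin{remark}
  Graph measurability ensures that the sets $D(J)$, and with them the
  permutation $T$, are $\cG$-measurable. Colours are attached to
  indices rather than to locations, which is why multiple points
  require no separate treatment. Only the exchange is confined to
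  $B$. The set $Z$ itself is never truncated or approximated, and it
  may depend on infinitely many points.
\end{remark}

As in \cite[Corollaries~2.3 and~2.4]{LM26}, the theorem covers
stopping sets and their limits. The last assertion below is also
\cite[Theorem~1.4]{Khezeli26}.

\begin{corollary}
  \label{c:stopping}
  Equation \eqref{e:markov} holds whenever there are stopping sets
  $Z_1,Z_2,\ldots$ with
  \begin{equation}
    \label{e:limit}
    \I\{x\in Z_n(\mu)\}\to\I\{x\in Z(\mu)\}
    \quad\text{for all $x\in\BX$ and $\mu\in\bN$.}
  \end{equation}
  If $Z$ is itself a stopping set, then $\Pi_{\lambda_{Z^c}}$ is also
  the conditional law of $\eta_{Z^c}$ given $\eta_Z$ alone.
\end{corollary}
\begin{proof}
  Theorem~\ref{t:markov} applies because of Lemma~\ref{l:limit}. For a
  stopping set we can take $Z_n=Z$, and $Z(\eta)=Z(\eta_Z)$ shows that
  $\lambda_Z$ is a measurable function of $\eta_Z$.
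\end{proof}

For limits of stopping sets it is in general necessary to condition on
$\lambda_Z$ as well; see \cite[Proposition~3.1]{LM26}.

\appendix
\refstepcounter{section}
\section*{Appendix \thesection: Limits of stopping sets}

The next fact is contained in \cite[Appendix~B]{LM26}. We include the
argument to keep Corollary~\ref{c:stopping} self-contained.

\begin{lemma}
  \label{l:limit}
  If $Z\colon\bN\to\cX$ satisfies \eqref{e:limit} for some stopping
  sets $Z_1,Z_2,\ldots$, then $Z$ is finitely insertion tolerant.
\end{lemma}
\begin{proof}
  Graph measurability is preserved under the limit \eqref{e:limit}.
  Let $\mu,\psi\in\bN$ with $\psi$ finite, and assume that
  $\psi(Z(\nu))=0$, where $\nu$ is either $\mu$ or $\mu+\psi$. By
  dominated convergence the integers $\psi(Z_n(\nu))$ tend to zero, so
  they vanish for all large $n$. For these $n$, both $\mu$ and
  $\mu+\psi$ agree with $\nu$ on $Z_n(\nu)$, and therefore
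  $Z_n(\mu+\psi)=Z_n(\nu)=Z_n(\mu)$. Letting $n\to\infty$ gives
  $Z(\mu+\psi)=Z(\mu)$.
\end{proof}

\end{document}
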